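\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\renewcommand{\S}{\mathbb S}
\newcommand{\E}{\mathcal E}
\newcommand{\M}{\mathcal M}
\newcommand{\T}{\mathcal T}
\newcommand{\HH}{\mathcal H}
\newcommand{\n}{\nabla}
\newcommand{\p}{\partial}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[\L ojasiewicz inequalities for the $H$-system]{Optimal \L ojasiewicz inequalities\\ for the two-dimensional $H$-system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study maps $u\in\dot H^1(\R^2;\R^3)$ which solve $\Delta u=2u_x\wedge u_y$ up to an error $\delta$ in $\dot H^{-1}$. Near every degenerate bubble, the distance to the set of bubbles is $O(\delta^{1/2})$ and the energy defect is $O(\delta^{3/2})$. Both exponents are optimal, and so they characterize degeneracy. This answers a question of Guerra, Lamy and Zemas. We then drop the assumption that $u$ is near a bubble. The energy is always within $C(\|\n u\|_2+\|\n u\|_2^3)\delta$ of a critical value, with optimal powers of $\delta$ and of $\|\n u\|_2$, and $u$ is within a power of $\delta$ of a sum of bubbles. In total degree at least three, this last power cannot exceed $1/3$.
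\end{abstract}

\maketitle

\section{Introduction}

This paper is about almost critical points of the conformally invariant functional
\[
\E(u):=\frac12\int_{\R^2}|\n u|^2+\frac23\int_{\R^2}\langle u,u_x\wedge u_y\rangle .
\]
We work on the Hilbert space $\HH$ of maps in $\dot H^1(\R^2;\R^3)$ modulo constants, with norm $\|u\|:=\|\n u\|_{L^2}$ and dual norm $\|\cdot\|_*$. We write $z=x+iy$, and identify $\C\cup\{\infty\}$ with $\S^2$ by means of $\pi(z):=(2z,|z|^2-1)/(|z|^2+1)$.

\begin{definition}
The \emph{residual} of $u\in\HH$ is
\[
\delta(u):=\|\E'(u)\|_*,\qquad\text{where }\E'(u)=-\Delta u+2u_x\wedge u_y .
\]
A \emph{bubble} is a non-constant $\omega\in\HH$ with $\delta(\omega)=0$.
\end{definition}

Bubbles are branched spheres of constant mean curvature. Both they and the maps with small residual were described by Brezis and Coron.

\begin{theorem}[Classification and compactness \cite{BC}]\label{thm:BC}
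\
\begin{enumerate}
\item[(i)] Up to constants, the bubbles are the maps $\omega=\pi\circ\varphi$, where $\varphi$ is a rational function of degree $k\ge1$. They satisfy $\|\omega\|^2=8\pi k$ and $\E(\omega)=4\pi k/3$.
\item[(ii)] Let $(u_n)$ be bounded in $\HH$, with $\delta(u_n)\to0$. Along a subsequence, there are bubbles $\omega_1,\dots,\omega_m$ and M\"obius maps $M_{i,n}$ such that
\[
\Big\|u_n-\sum_i\omega_i\circ M_{i,n}\Big\|\to0,\qquad u_n\circ M_{i,n}^{-1}\rightharpoonup\omega_i,\qquad \|u_n\|^2\to\sum_i\|\omega_i\|^2 .
\]
\end{enumerate}
\end{theorem}

Part (ii) is stated in \cite{BC} for maps on a disc with zero boundary values. The form above follows by density and scaling; see also \cite[Appendix A]{MRS}.

The bubbles of degree $k$ form a smooth submanifold $\M_k\subset\HH$ of dimension $4k+2$, and $T_\omega\M_k\subset\ker\E''(\omega)$. The bubble $\omega$ is called \emph{degenerate} when this inclusion is strict. Bubbles of degree one \cite{Isobe,CM} and the bubbles $\pi(z^k)$ \cite{SWZZ} are non-degenerate. Guerra, Lamy and Zemas \cite{GLZ} discovered that degenerate bubbles exist, and characterized them with the help of \cite{EK,MR}. If the branch points $p_1,\dots,p_n$ of $\omega=\pi\circ\varphi$ are all finite, then $\omega$ is degenerate exactly when, for some polynomial $R\ne0$ of degree at most $n-4$, the function $R/(\varphi'\prod_j(z-p_j))$ has zero residue at every $p_j$.

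That theorem concerns the linearized equation, and \cite{GLZ} asks for the optimal \L ojasiewicz inequalities at degenerate bubbles. The general theory \cite{Simon} only gives unspecified exponents, which might depend on the degree, the branching or the size of the kernel. Our first result is that they depend on none of these.

\begin{theorem}[\L ojasiewicz characterization of degenerate bubbles]\label{thm:local}
Let $\omega_0\in\M_k$. Set $\alpha=1/2$ if $\omega_0$ is degenerate, and $\alpha=1$ otherwise. There are $\varepsilon,C>0$ such that
\begin{equation}\label{eq:local}
\dist(u,\M_k)\le C\delta(u)^{\alpha},\qquad|\E(u)-\E(\omega_0)|\le C\delta(u)^{1+\alpha}
\end{equation}
whenever $\|u-\omega_0\|<\varepsilon$. Both exponents are optimal: there is $w\in\HH\setminus\{0\}$ such that, for $u=\omega_0+tw$ and small $t\ne0$, we have $\delta(u)>0$ and the two sides of each inequality are comparable.
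\end{theorem}

The case $\alpha=1$ is standard. The case $\alpha=1/2$ rests on the fact that \emph{every} Jacobi field not tangent to $\M_k$ is obstructed at second order. For harmonic two-spheres in $\S^3$, a closely related problem, non-integrable Jacobi fields were found by Lemaire and Wood \cite{LW}.

The constants in Theorem \ref{thm:local} depend on $\omega_0$, and the theorem gives no information once several bubbles form. One would like a quantitative version of Theorem \ref{thm:BC}(ii) which holds for all maps. For the energy we obtain it in optimal form.

\begin{theorem}[Quantization of the energy]\label{thm:energy}
There is a universal constant $C$ such that, for every $u\in\HH$, some integer $k\ge0$ satisfies
\begin{equation}\label{eq:energy}
\big|\|u\|^2-8\pi k\big|+\Big|\E(u)-\frac{4\pi k}3\Big|\le C\big(\|u\|+\|u\|^3\big)\,\delta(u).
\end{equation}
Conversely, there is a universal $c>0$ such that, for every $k\ge2$, there are maps $u_n$ with
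\[
\delta(u_n)\to0,\qquad\|u_n\|^2\to8\pi k,\qquad \E(u_n)-\frac{4\pi k}{3}\ge c\,\|u_n\|^3\delta(u_n)>0 .
\]
\end{theorem}

To measure distances, let $\Sigma_k$ be the set of finite sums of bubbles whose degrees add up to $k$. Theorem \ref{thm:local} suggests the global estimate $\dist(u,\Sigma_k)\le C_k\delta(u)^{1/2}$. This is false, but a H\"older estimate does hold.

\begin{theorem}[Stability of the bubble decomposition]\label{thm:global}
For every $k\ge1$ there are $\theta_k,C_k>0$ such that
\begin{equation}\label{eq:global}
\dist(u,\Sigma_k)\le C_k\,\delta(u)^{\theta_k}\qquad\text{for all $u\in\HH$ with }\big|\|u\|^2-8\pi k\big|\le4\pi .
\end{equation}
For every $k\ge3$, this estimate fails with any exponent larger than $1/3$.
\end{theorem}

No assumption is made on the number, degrees, scales or non-degeneracy of the bubbles involved. We do not determine the best value of $\theta_k$ for $k\geq2$.

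The closest earlier result for the $H$-system that we know is that of Malchiodi, Rupflin and Sharp \cite{MRS}. They prove \L ojasiewicz inequalities, including a linear $H^{-1}$ bound for the energy, near a single concentrating bubble of degree one on a surface of positive genus. For maps $\S^2\to\S^2$ with small tension in $L^2$, energy quantization estimates are due to Topping \cite{Topping} and Waldron \cite{Waldron}. Isolated bubbles in analytic targets are treated in \cite{RWW}, with the unspecified exponent of \cite{Simon}. The analogue of Theorem \ref{thm:global} for the critical Sobolev equation, whose positive bubbles are non-degenerate, is in \cite{FG,DSW}.

The proof of Theorem \ref{thm:energy} uses the loop of flat connections attached to a harmonic map into a Lie group \cite{Uhlenbeck}. It makes quantitative the principle, going back to Valli \cite{Valli}, that the energy of a harmonic sphere in a unitary group is a topological degree. The proof of Theorem \ref{thm:global} combines a quantitative form of Hopf's argument with the cutting of necks, a device used for instance in \cite{Topping,RWW}.

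\section{\L ojasiewicz characterization of degenerate bubbles}

We extend $\langle\cdot,\cdot\rangle$ and $\wedge$ bilinearly to $\C^3$, and set
\[
B(u,v):=u_x\wedge v_y+v_x\wedge u_y,\qquad\T(u,v,w):=\int_{\R^2}\langle B(u,v),w\rangle .
\]
The form $\T$ is symmetric, by integration by parts, and bounded on $\HH^3$, by Wente's inequality \cite{Wente}. In particular
\begin{equation}\label{eq:wente}
\|B(u,v)\|_*\le C\|u\|\|v\|,\qquad \|B(u,v)\|_*\le C\big\||u||\n v|\big\|_{L^2}.
\end{equation}
We have $\E(u)=\frac12\|u\|^2+\frac13\T(u,u,u)$ and $\E'(u)=-\Delta u+B(u,u)$, so that
\begin{equation}\label{eq:sixth}
\E(u)=\tfrac16\|u\|^2+\tfrac13\E'(u)[u].
\end{equation}
At a bubble $\omega$, the operator $\E''(\omega)=-\Delta+2B(\omega,\cdot)$ is a compact perturbation of the isometry $-\Delta\colon\HH\to\HH^*$, and
\begin{equation}\label{eq:expand}
\begin{aligned}
\E'(\omega+w)&=\E''(\omega)w+B(w,w),\\
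\E(\omega+w)-\E(\omega)&=\tfrac12\E'(\omega+w)[w]-\tfrac16\T(w,w,w).
\end{aligned}
\end{equation}
Bubbles are always represented by $\S^2$-valued maps. Convergence within $\M_k$ is equivalent to projective convergence of the coefficients of the rational functions, since otherwise degree would be lost in the weak limit. We use the following description of the kernel.

\begin{lemma}[{\cite[Proposition 2.3, Lemmas 2.6 and 2.7]{GLZ}}]\label{lem:GLZ}
Let $\omega\in\M_k$. The elements of $\ker\E''(\omega)$ are the maps $w=\zeta_0+f\omega$, where $\zeta_0$ is the velocity of a curve of bubbles through $\omega$, and $f\in C^\infty(\S^2;\R)$ solves
\begin{equation}\label{eq:schr}
f_{z\bar z}+|\omega_z|^2f=0 .
\end{equation}
For such an $f$, set
\[
h_f:=f_{zz}-(\log|\omega_z|^2)_zf_z,\qquad X:=f\omega+|\omega_z|^{-2}(f_z\omega_{\bar z}+f_{\bar z}\omega_z).
\]
Away from the branch points, $h_f\,dz^2$ is a holomorphic quadratic differential, and $X_z=h_f\,\omega_{\bar z}/|\omega_z|^2$.
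\end{lemma}

The key step is to test the quadratic term in \eqref{eq:expand} with reparametrizations that have a pole at a branch point.

\begin{proposition}[Second-order obstruction]\label{prop:obs}
Let $\omega\in\M_k$ and $w\in\ker\E''(\omega)$. If $\T(w,w,\zeta)=0$ for all $\zeta\in T_\omega\M_k$, then $w\in T_\omega\M_k$.
\end{proposition}

\begin{proof}
Write $w=\zeta_0+f\omega$ as in Lemma \ref{lem:GLZ}, and $\omega=\pi(P/Q)$ with $P,Q$ coprime. Fix a branch point, and choose the coordinate so that it is $z=0$.

The expression $(P'Q-PQ')/z$ is then a polynomial of degree at most $2k$. It can therefore be written as $P_1Q-PQ_1$ with $\deg P_1,\deg Q_1\le k$. For $c\in\C$, the curve $\pi\big((P+tcP_1)/(Q+tcQ_1)\big)$ has velocity $2\re(c\,\omega_z/z)$. So the real and imaginary parts of $\omega_z/z$ belong to $T_\omega\M_k$.

Every smooth $u$ satisfies $\langle\E'(u),u_z\rangle=-2\p_{\bar z}\langle u_z,u_z\rangle$ pointwise. Take $u=\omega+tw$, for which $\E'(u)=t^2B(w,w)$, and compare the coefficients of $t^2$:
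\[
\langle B(w,w),\omega_z\rangle=-2\p_{\bar z}\langle w_z,w_z\rangle .
\]
Since $w$ is smooth on $\S^2$, we have $\langle w_z,w_z\rangle=O(|z|^{-4})$ at infinity. The hypothesis and the Cauchy--Pompeiu formula give
\begin{equation}\label{eq:res}
0=\T(w,w,\omega_z/z)=-2\int_{\C}\frac{\p_{\bar z}\langle w_z,w_z\rangle}{z}=2\pi\langle w_z,w_z\rangle(0).
\end{equation}

Let $\omega^t$ be a curve of bubbles with velocity $\zeta_0$. As $\omega_z(0)=0$, we have $\omega^t_z(0)=t(\zeta_0)_z(0)+O(t^2)$. The identities $\langle\omega^t_z,\omega^t_z\rangle=\langle\omega^t_z,\omega^t\rangle=0$ show that $(\zeta_0)_z(0)$ is isotropic and orthogonal to $\omega(0)$. Since $w_z(0)=(\zeta_0)_z(0)+f_z(0)\omega(0)$, equation \eqref{eq:res} reads $f_z(0)^2=0$.

Now $(\log|\omega_z|^2)_z=O(1/|z|)$, so $h_f$ is bounded near $0$. This holds at every branch point. Thus $h_f\,dz^2$ extends holomorphically to $\S^2$, and hence vanishes. It follows that $X$ is constant and $f=\langle X,\omega\rangle$. Finally, $f\omega-X$ is the composition of a conformal vector field on $\S^2$ with $\omega$, so it lies in $T_\omega\M_k$. As constants are zero in $\HH$, this proves the claim.
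\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:local}]
Suppose that the first inequality in \eqref{eq:local} fails. Then there are $u_n\to\omega_0$ such that $d_n:=\dist(u_n,\M_k)>0$ and $\delta(u_n)=o(d_n^{1/\alpha})$. Write $u_n=\omega_n+d_nw_n$, where $\omega_n\in\M_k$ is a nearest point. Then $\omega_n\to\omega_0$, $\|w_n\|=1$ and $w_n\perp T_{\omega_n}\M_k$. By \eqref{eq:expand},
\begin{equation}\label{eq:blow}
\E''(\omega_n)w_n+d_nB(w_n,w_n)=\E'(u_n)/d_n .
\end{equation}
Hence $\E''(\omega_0)w_n\to0$. By the Fredholm property, a subsequence of $(w_n)$ converges strongly to a unit vector $w\in\ker\E''(\omega_0)$ orthogonal to $T_{\omega_0}\M_k$. This is impossible if $\omega_0$ is non-degenerate.

If $\omega_0$ is degenerate, then $\delta(u_n)=o(d_n^2)$. Given $\zeta\in T_{\omega_0}\M_k$, choose $\zeta_n\in T_{\omega_n}\M_k$ with $\zeta_n\to\zeta$. Test \eqref{eq:blow} with $\zeta_n\in\ker\E''(\omega_n)$ and divide by $d_n$. In the limit we obtain $\T(w,w,\zeta)=0$, which contradicts Proposition \ref{prop:obs}.

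For the second inequality, apply \eqref{eq:expand} at a nearest point. With $d=\dist(u,\M_k)$,
\[
|\E(u)-\E(\omega_0)|\le\tfrac12\delta(u)d+Cd^3\le C\delta(u)^{1+\alpha}.
\]

It remains to prove optimality. In the non-degenerate case $w=\omega_0$ works, because $\E''(\omega_0)[\omega_0,\omega_0]=-\|\omega_0\|^2\ne0$. In the degenerate case, Proposition \ref{prop:obs} shows that $\T$ does not vanish identically on $\ker\E''(\omega_0)$. By polarization, some $w$ in this kernel has $\T(w,w,w)\ne0$.

This $w$ is not tangent to $\M_k$. Otherwise, differentiating $\E'(\omega^t)=0$ twice along a curve with velocity $w$, and testing with $w$, would give $\T(w,w,w)=0$. So for $u=\omega_0+tw$ the distance to $\M_k$ is comparable to $|t|$, while
\[
\delta(u)=t^2\|B(w,w)\|_*,\qquad\E(u)-\E(\omega_0)=\tfrac13t^3\T(w,w,w).\qedhere
\]
\end{proof}

\section{Quantization of the energy}

We first prove a version of \eqref{eq:energy} in which the residual is measured in $L^1$. We identify $\R^3$ with the imaginary quaternions, so that $[p,q]=2p\wedge q$, and $\S^3$ with the unit quaternions.

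\begin{proposition}\label{prop:CS}
For every $v\in C_c^\infty(\R^2;\R^3)$,
\begin{equation}\label{eq:CS}
\dist\big(\|v\|^2,8\pi\Z\big)\le C\|\n^2v\|_{L^1}\|\E'(v)\|_{L^1}.
\end{equation}
\end{proposition}

\begin{proof}
Set $\tau:=\E'(v)$, $\ell:=\|\n^2v\|_{L^1}$, $\kappa:=\|\tau\|_{L^1}$ and $\mu(y):=\int_\R|\tau(x,y)|\,dx$. We have $\int_\R|\n v(x,y)|\,dx\le\ell$ for every $y$, and $\|v\|\le C\ell$. The left side of \eqref{eq:CS} is at most $\min\{4\pi,C\ell^2\}\le C\ell$, so we may assume that $\kappa\le1$.

For $\theta\in\S^1=\R/2\pi\Z$, let $a=\frac12\sin\theta$ and $b=\frac12(\cos\theta-1)$, and set
\[
A_1:=av_x-bv_y,\qquad A_2:=av_y+bv_x .
\]
Since $a^2+b^2=-b$, the curvature of this connection is
\[
F:=\p_xA_2-\p_yA_1+[A_1,A_2]=b\Delta v+2(a^2+b^2)v_x\wedge v_y=-b\tau .
\]
Choose $R$ such that $v$ is supported in $(-R,R)^2$, and let $D:=[-R,R]^2\times\S^1$. Integrating first in $\theta$, we find
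\begin{equation}\label{eq:I}
I:=\int_D\langle A_2,\p_\theta A_1\rangle=\frac\pi4\|v\|^2 .
\end{equation}

Define $g\colon D\to\S^3$ by $g_x=gA_1$ and $g|_{x=-R}=1$. Set $Y:=g^{-1}g_y$, $Z:=g^{-1}g_\theta$ and $S:=A_2-Y$. The Maurer--Cartan equations give
\[
S_x+[A_1,S]=F,\qquad Z_x+[A_1,Z]=\p_\theta A_1,\qquad Z_y+[Y,Z]=Y_\theta .
\]
The operator $[A_1,\cdot]$ is skew, and $S=Z=0$ at $x=-R$. The first two equations therefore imply
\begin{equation}\label{eq:SZ}
|S|\le\mu(y),\qquad|Z|\le\ell .
\end{equation}
We now integrate by parts in $x$, $y$ and $\theta$ in turn:
\begin{align*}
I&=\int_D\langle A_2,Z_x+[A_1,Z]\rangle=-\int_D\langle F+\p_yA_1,Z\rangle\\
&=-\int_D\langle F,Z\rangle+\int_D\langle A_1,Y_\theta-[Y,Z]\rangle\\
&=-\int_D\langle F,Z\rangle-I+\int_D\langle\p_\theta A_1,S\rangle-2\int_D\det(A_1,Y,Z).
\end{align*}
By \eqref{eq:SZ}, the integrals containing $F$ and $S$ are $O(\ell\kappa)$. The last integrand is the pull-back by $g$ of the volume form of $\S^3$. Together with \eqref{eq:I}, this gives
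\begin{equation}\label{eq:vol}
\|v\|^2=-\frac4\pi\int_Dg^*\mathrm{vol}_{\S^3}+O(\ell\kappa).
\end{equation}

We have $g=1$ on the faces $x=-R$ and $y=\pm R$. On the face $x=R$ we have $A_2=0$, so the restriction $\gamma$ of $g$ to this face satisfies $|\gamma_y|\le\mu(y)$ and $|\gamma_\theta|\le\ell$. In particular $|\gamma-1|\le\kappa\le1$. Extend $g$ to $R\le x\le R+1$ as $\exp\big((R+1-x)\log\gamma\big)$. This changes the integral in \eqref{eq:vol} by $O(\ell\kappa^2)$. The extended map is Lipschitz and equals $1$ on the whole boundary, so its integral is $2\pi^2$ times a degree. Since $\frac4\pi\cdot2\pi^2=8\pi$, the proof is complete.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:energy}]
\emph{Step 1: the inequality.} By \eqref{eq:sixth}, it suffices to estimate $\dist(\|u\|^2,8\pi\Z)$. By density we may take $u\in C_c^\infty(\R^2;\R^3)$. We may also assume that $\delta:=\delta(u)\le\|u\|$, since otherwise $\|u\|^2\le\|u\|\delta$.

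Let $v$ be the Newtonian potential solving $\Delta v=2u_x\wedge u_y$. The right side has zero mean, so $\n^jv=O(|z|^{-1-j})$. Cutting off at infinity shows that \eqref{eq:CS} holds for $v$. Since $-\Delta(u-v)=\E'(u)$, we have $\|u-v\|=\delta$. Therefore
\[
\|\E'(v)\|_{L^1}=2\|v_x\wedge v_y-u_x\wedge u_y\|_{L^1}\le C\|u\|\delta,\qquad\big|\|u\|^2-\|v\|^2\big|\le3\|u\|\delta .
\]
The Hardy space estimate for Jacobians \cite{CLMS} gives $\|\n^2v\|_{L^1}\le C\|u\|^2$, and \eqref{eq:energy} follows.

\emph{Step 2: optimality.} In the coordinates $z=e^{t+i\phi}$, consider $u=(r(t)e^{i\phi},h(t))$, where $r\in H^1(\R)$ and $h'=r^2$. A direct computation gives
\begin{equation}\label{eq:NLS}
\E'(u)=(-r''+r-2r^3)(e^{i\phi},0),\qquad\E(u)=\pi\int_\R(r'^2+r^2-r^4)\,dt .
\end{equation}
In particular $\delta(u)\le C\|r''-r+2r^3\|_{H^{-1}(\R)}$.

Solutions of $r''=r-2r^3$ satisfy $r'^2=r^2-r^4+\eta$ for a constant $\eta$. For $\eta=0$ we have the solutions $\pm\operatorname{sech}t$. For $\eta>0$ the solution is a multiple of $\operatorname{cn}(\beta t\,|\,m)$, where $\beta^4=1+4\eta$ and $2m=1+\beta^{-2}$. It changes sign after the half period
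\[
T(\eta)=2K(m)/\beta=\log(16/\eta)+o(1)\qquad\text{as }\eta\to0 ,
\]
where $K$ is the complete elliptic integral. Let $J(\eta):=4\int_0^{\max r}\sqrt{s^2-s^4+\eta}\,ds$. Then $J(0)=4/3$ and $J'=T$. Hence, over any half period,
\begin{equation}\label{eq:action}
\int(r'^2+r^2-r^4)\,dt=\int(2r'^2-\eta)\,dt=J(\eta)-\eta T(\eta)=\tfrac43+\eta+o(\eta).
\end{equation}

Fix $k\ge2$, and let $\eta_j:=\eta\min\{j,k-j\}$ for $0\le j\le k$. We build a continuous function $r$, and points $t_1<\dots<t_k$ at which $r(t_j)=(-1)^{j-1}/2$ and $|r|$ is increasing. On $[t_j,t_{j+1}]$, let $r$ be a half period of the solution with constant $\eta_j$. On the two remaining half-lines, let $r$ be a translate of $\pm\operatorname{sech}t$.

Up to sign and translation, the two outer pieces together form one copy of $\operatorname{sech}t$. So \eqref{eq:NLS} and \eqref{eq:action} give, as $\eta\to0$,
\[
\E(u)-\frac{4\pi k}3=(\pi+o(1))\sum_j\eta_j\ge ck^2\eta .
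\]
The jump of $r'$ at $t_j$ is $O(|\eta_j-\eta_{j-1}|)=O(\eta)$, and the points $t_j$ are at mutual distance at least $1$. Thus $\delta(u)\le C\sqrt k\,\eta$. Finally, $\|u\|$ stays bounded as $\eta\to0$, so \eqref{eq:sixth} gives $\|u\|^2\to8\pi k$. Moreover $\delta(u)>0$, because $\E(u)$ is not a critical value. These maps have all the stated properties.
\end{proof}

\section{Stability of the bubble decomposition}

We prove \eqref{eq:global} by induction on $k$. A map that concentrates only at scales larger than a small power of its residual is close to a single bubble. Any other map has a long neck, along which it can be cut in two. We begin with the first alternative. Derivatives and norms on $\S^2$ refer to the round metric.

\begin{proposition}[Quantitative Hopf theorem]\label{prop:Hopf}
For every $k\ge1$ there are $a,c\in(0,1)$ with the following property. Let $0<\delta_n\to0$ and $N_n:=\delta_n^{-a}$. Suppose that $v_n\in C^\infty(\S^2;\R^3)$ satisfy $\|v_n\|^2\to8\pi k$ and, for every $j\ge0$,
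\[
\|\n^{j+1}v_n\|_{L^\infty}=O(N_n^{j+1}),\qquad\|\n^j\E'(v_n)\|_{L^\infty}=O(\delta_nN_n^{j+2}).
\]
Then $\dist(v_n,\M_k)\le\delta_n^c$ for all large $n$.
\end{proposition}

\begin{proof}
We drop the index $n$, and write $O_*(X)$ for a quantity bounded by $N^CX$ when $n$ is large. The constants $C,c>0$ may change from line to line, but they depend only on $k$, and not on $a$. At finitely many places we need a quantity $O_*(\delta^c)$ to be small. This is achieved by choosing $a$ small at the end.

\emph{Step 1: two almost holomorphic differentials.} We compute in the disc $|z|\le2$ of an arbitrary stereographic chart. Set
\[
\rho:=|v_z|^2,\qquad m:=i\,v_{\bar z}\wedge v_z=\tfrac12v_x\wedge v_y,\qquad\Phi:=\langle v_z,v_z\rangle .
\]
In this step, errors of size $O_*(\delta)$ may be differentiated any fixed number of times. By assumption $v_{z\bar z}=m+O_*(\delta)$, so $\Phi_{\bar z}=O_*(\delta)$. The sphere carries no non-zero holomorphic quadratic differential, and elliptic estimates give $\Phi=O_*(\delta)$. Since $i\,m\wedge v_z=-\rho v_z+\Phi v_{\bar z}$, we obtain
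\begin{equation}\label{eq:mz}
m_z=-\rho v_z+i\,v_{\bar z}\wedge v_{zz}+O_*(\delta),\qquad\rho_z=\langle v_{zz},v_{\bar z}\rangle+O_*(\delta).
\end{equation}

Let $\Gamma$ be the Christoffel symbol of the round metric. Then
\[
\Psi:=\langle v_{zz}-\Gamma v_z,v_{zz}-\Gamma v_z\rangle=\langle v_{zz},v_{zz}\rangle-\Gamma\Phi_z+\Gamma^2\Phi
\]
defines a quartic differential on $\S^2$. By \eqref{eq:mz}, $\Psi_{\bar z}=2\langle m_z,v_{zz}\rangle+O_*(\delta)=O_*(\delta)$. As before, $\Psi=O_*(\delta)$.

Thus $\langle v_z,v_z\rangle$, $\langle v_z,v_{zz}\rangle$ and $\langle v_{zz},v_{zz}\rangle$ are all $O_*(\delta)$. For a unit vector $\xi$, the number $\langle v_z\wedge v_{zz},\xi\rangle^2$ is the Gram determinant of $v_z,v_{zz},\xi$. Each term of that determinant contains one of these three products. Hence $v_z\wedge v_{zz}=O_*(\delta^{1/2})$. Taking the cross product with $v_{\bar z}$ gives $\rho v_{zz}=\rho_zv_z+O_*(\delta^{1/2})$, and then \eqref{eq:mz} yields
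\begin{equation}\label{eq:normal}
\rho m_z-\rho_zm=-\rho^2v_z+O_*(\delta^{1/2}).
\end{equation}
From \eqref{eq:mz} we also get
\begin{equation}\label{eq:boch}
\rho_{z\bar z}=|v_{zz}|^2-\rho^2+O_*(\delta),\qquad|\rho_z|^2\le\rho|v_{zz}|^2+O_*(\delta).
\end{equation}

\emph{Step 2: the gradient is rarely small.} Let $e:=|\n v|^2$, $\varepsilon:=\delta^{1/8}$ and $\psi:=\log(e+\varepsilon)$. At the centre of a chart we have $e=\rho$, $|\n e|=|\rho_z|$ and $\Delta e=\rho_{z\bar z}+2\rho$. So \eqref{eq:boch} implies, everywhere on $\S^2$,
\[
\Delta\psi\ge-e-O_*(\delta/\varepsilon^2)\ge-e-1 .
\]
As $\int\Delta\psi=0$, it follows that $\|\Delta\psi\|_{L^1}\le C$. Let $\bar\psi$ be the mean of $\psi$. Green's formula reads
\begin{equation}\label{eq:green}
\psi(x)-\bar\psi=-\frac1{2\pi}\int_{\S^2}\log\frac2{|x-y|}\,\Delta\psi(y)\,dy .
\end{equation}
It has three consequences.

First, $\|\n\psi\|_{L^{4/3}}\le C$. Second, use $-\Delta\psi\le e+1=O(N^2)$ and split the integral at $|x-y|=N^{-2}$. This gives $\psi-\bar\psi\le C\log N$. Since $\max\psi\ge0$, we deduce that $\bar\psi\ge-C\log N$. Third, as in \cite{BM}, Jensen's inequality gives $\int\exp(c|\psi-\bar\psi|)\le C$. Hence $\int(e+\varepsilon)^{-c}\le N^C$, and
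\begin{equation}\label{eq:bad}
|\{e\le2\varepsilon\}|=O_*(\delta^c).
\end{equation}

\emph{Step 3: the image is close to a unit sphere.} Fix a smooth function $\chi\colon\R\to[0,1]$ which vanishes on $(-\infty,1]$ and equals $1$ on $[2,\infty)$. The field $\nu:=\chi(e/\varepsilon)\,m/\rho$ is globally defined, and $|\nu|\le1$. Since $|m|^2=\rho^2-|\Phi|^2$, estimate \eqref{eq:bad} gives $\||\nu|-1\|_{L^1}=O_*(\delta^c)$. By \eqref{eq:normal},
\[
|\n(v+\nu)|\le O_*(\delta^{1/2}\varepsilon^{-2})+C\,\mathbf 1_{\{e\le2\varepsilon\}}\big(|\n v|+|\n\psi|\big).
\]
By H\"older's inequality and \eqref{eq:bad}, the right side is $O_*(\delta^c)$ in $L^1$. After adding a constant to $v$, Poincar\'e's inequality gives $\||v|-1\|_{L^1}=O_*(\delta^c)$. Interpolating with the bounds on the derivatives of $v$, we find that $|v|^2-1=O_*(\delta^c)$ in $C^1$.

So $p:=v/|v|$ satisfies $\|p-v\|_{C^1}=O_*(\delta^c)$. With the target oriented by $\pi$,
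\[
\|p\|^2-8\pi\deg p=\int_{\R^2}|p_x-p\wedge p_y|^2=\E'(p)[p]=\E'(v)[v]+O_*(\delta^c)=O_*(\delta^c).
\]
Thus $\deg p=k$. Moreover, the antiholomorphic part $\bar\p p$ of $dp$ is $O_*(\delta^c)$ in $L^2$, and therefore also in $L^4$.

\emph{Step 4: approximation by a rational map.} Sharp estimates for almost holomorphic maps $\S^2\to\S^2$ are proved in \cite{Rupflin}, but the following argument is enough here. Identify the target with $\C P^1$. Pull back by $p$ the bundle $\mathcal O(1)$, with its standard metric and connection, and its two coordinate sections. We obtain a Hermitian line bundle $L$ of degree $k$, whose curvature is bounded by $C|\n p|^2$, and sections $s_0,s_1$ such that
\[
p=[s_0:s_1],\qquad|s_0|^2+|s_1|^2=1,\qquad|\bar\p s_i|\le C|\bar\p p| .
\]
The $(0,1)$-part of the connection makes $L$ holomorphic, so we may identify $L$ with $\mathcal O(k)$. Its metric is then $\exp(\varrho)$ times the standard one, where we can arrange that $\int\varrho=0$. Comparing curvatures gives $|\Delta\varrho|\le C(1+|\n p|^2)$. The right side is at most $C$ in $L^1$ and at most $N^C$ in $L^\infty$. So \eqref{eq:green}, applied to $\varrho$, gives $|\varrho|\le C\log N$.

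In the standard metric of $\mathcal O(k)$ we therefore have $N^{-C}\le|s_0|+|s_1|\le N^C$ and $\|\bar\p s_i\|_{L^4}=O_*(\delta^c)$. The elliptic estimate on this fixed bundle provides holomorphic sections $\sigma_i$ with $\|s_i-\sigma_i\|_{W^{1,4}}=O_*(\delta^c)$. Since $W^{1,4}\subset L^\infty$, we have $N^{-C}\le|\sigma_0|+|\sigma_1|\le N^C$. Hence $\omega:=[\sigma_0:\sigma_1]$ belongs to $\M_k$, and $\|p-\omega\|=O_*(\delta^c)$.
\end{proof}

For the second alternative we use the coordinates $z=e^{t+i\phi}$. Given a closed interval $I\subset\R$, possibly unbounded, define $u_I$ as follows. It equals $u$ for $t\in I$. On each adjacent annulus of width one, a fixed cut-off function interpolates between $u$ and its mean over that annulus. Beyond these annuli $u_I$ is constant. By Poincar\'e's inequality, the Dirichlet integral of $u_I$ outside $I$ is at most a constant times that of $u$ on the adjacent annuli.

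\begin{lemma}[Cutting a neck]\label{lem:neck}
There are universal constants $\varepsilon_0,c_0>0$ with the following property. Let $u\in C^\infty(\S^2;\R^3)$ satisfy $\|u\|\le\Lambda$ and $\int_{|t|\le L}|\n u|^2\le\varepsilon_0$, where $L\ge3$. Then $u^+:=u_{[0,\infty)}$ and $u^-:=u_{(-\infty,0]}$ satisfy
\[
\|u-u^+-u^-\|+\delta(u^+)+\delta(u^-)\le C(\Lambda)\big(e^{-c_0L}+\delta(u)\big).
\]
\end{lemma}

\begin{proof}
By the symmetry of $\T$, the number $\E'(u)[\xi]$ depends only on the restriction of $u$ to the support of $\n\xi$. Set $\mathcal D(s):=\int_{|t|\le s}|\n u|^2$. For $s+2\le L$, test with $\xi=u_{[-s,s]}$, and replace $u$ by $u_{[-s-1,s+1]}$ in the cubic term. By \eqref{eq:wente},
\[
\mathcal D(s)\le C\big(\mathcal D(s+2)-\mathcal D(s)\big)+C\mathcal D(s+2)^{3/2}+C\delta(u)\mathcal D(s+2)^{1/2}.
\]
If $\varepsilon_0$ is small, this gives $\mathcal D(s)\le\vartheta\mathcal D(s+2)+C\delta(u)^2$ for a universal $\vartheta<1$. Iterating, we obtain
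\[
\eta:=\mathcal D(3)^{1/2}\le C\big(e^{-c_0L}+\delta(u)\big).
\]
Clearly $\|u-u^+-u^-\|\le C\eta$.

Given a smooth $\xi$, set $\xi':=\xi_{[-1,\infty)}$, so that $\|\xi'\|\le C\|\xi\|$. Since $u^+$ is constant for $t\le-1$, and $\xi'$ is constant for $t\le-2$,
\[
\E'(u^+)[\xi]=\E'(u^+)[\xi'],\qquad\E'(u)[\xi']=\E'(u_{[-2,\infty)})[\xi'].
\]
Now $\|u_{[-2,\infty)}-u^+\|\le C\eta$, and $\E'$ is Lipschitz on bounded sets. Hence $\delta(u^+)\le C(\Lambda)(\delta(u)+\eta)$. The estimate for $u^-$ is the same.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:global}: the estimate]
Assume that \eqref{eq:global} holds in all degrees below $k$, with a common exponent $\theta\le1$. For $k=1$ take $\theta=1$. Let $a,c$ be given by Proposition \ref{prop:Hopf}, and set
\[
c':=\min\Big\{1,\frac{ac_0}{8k}\Big\},\qquad\theta_k:=\min\{c,c'\theta\}.
\]
If \eqref{eq:global} fails, there are admissible maps $u_n$ with $\dist(u_n,\Sigma_k)>n\delta_n^{\theta_k}$, where $\delta_n:=\delta(u_n)$. Then $0<\delta_n\to0$, and $\|u_n\|^2\to8\pi k$ by Theorem \ref{thm:energy}. By density we may assume that $u_n$ is smooth on $\S^2$.

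Apply Theorem \ref{thm:BC}(ii), and let $u_n^0:=\sum_i\omega_i\circ M_{i,n}$. This sum has at most $k$ terms. By conformal invariance we may assume that $M_{1,n}=\mathrm{id}$. We drop the index $n$, and set
\[
K:=\max_i\|dM_i\|_{L^\infty(\S^2)},\qquad N:=\delta^{-a}.
\]
Along a subsequence, one of the following cases occurs.

\emph{Case 1: $K\le N^{1/2}$.} Let $\Pi$ be the projection onto spherical harmonics of degree larger than $N$. Set $b:=(-\Delta)^{-1}B$ and $G(u):=u+b(u,u)$, so that $\|G(u)\|=\delta(u)$. For $w\in\Pi\HH$ with zero mean we have $\|w\|_{L^2}\le\|w\|/N$. Since $|\n u^0|=O(N^{1/2})$, the two bounds in \eqref{eq:wente} give
\[
\|b(u,w)\|\le C\|u-u^0\|\|w\|+C\|\n u^0\|_{L^\infty}\|w\|_{L^2}=o(1)\|w\| .
\]
So $w\mapsto-\Pi\big(G(u)+2b(u,w)+b(w,w)\big)$ is a contraction of the ball of radius $2\delta$ in $\Pi\HH$. Let $w$ be its fixed point, and set $v:=u+w$. Then $\Pi G(v)=0$ and $\|G(v)\|\le4\delta$.

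Thus $\E'(v)$ is a sum of spherical harmonics of degree at most $N$, and $\|\n^j\E'(v)\|_{L^\infty}=O(\delta N^{j+2})$. Since $\|v-u^0\|\to0$, the Dirichlet integral of $v$ on discs of radius $1/N$ tends to zero uniformly. Rescale these discs to unit size. The standard small-energy regularity estimate for the $H$-system, with a forcing term bounded in every $C^j$, gives $\|\n^jv\|_{L^\infty}=O(N^j)$ for $j\geq1$. By Proposition \ref{prop:Hopf}, $\dist(u,\M_k)\le2\delta+\delta^c$, a contradiction.

\emph{Case 2: $K>N^{1/2}$.} Say that $M_2$ attains the maximum. After rotating the domain, $M_1$ is a rotation, and $M_2$ is the map $z\mapsto Kz$ followed by a rotation. In general $M_i$ is a map $z\mapsto(z-z_i)/r_i$, with $r_i>0$, followed by a rotation. Set $t_i:=\log\max\{|z_i|,r_i\}$. The Dirichlet integral of $\omega_i\circ M_i$ over $\{|t-t_i|\ge R\}$ tends to zero as $R\to\infty$, uniformly in $n$.

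We have $t_1=0$ and $t_2=-\log K$. Between these two numbers there is an open interval of length $(\log K)/k$ which contains no $t_i$. Translate $t$ so that this interval is centred at $0$, and let $L:=(\log K)/(4k)$. Then $\int_{|t|\le L}|\n u|^2\to0$. By the weak convergence in Theorem \ref{thm:BC}(ii), each of the regions $\{\pm t>L\}$ carries a Dirichlet integral of at least $8\pi-o(1)$. Lemma \ref{lem:neck} gives
\[
\|u-u^+-u^-\|+\delta(u^+)+\delta(u^-)\le C\delta^{c'},
\]
and $\|u^+\|^2+\|u^-\|^2\to8\pi k$.

By Theorem \ref{thm:energy}, along a subsequence $\|u^\pm\|^2\to8\pi k_\pm$, where $k_\pm\ge1$ are integers with $k_++k_-=k$. The induction hypothesis applies to $u^\pm$, and gives $\dist(u,\Sigma_k)\le C\delta^{c'\theta}$. This is again a contradiction.
\end{proof}

\section{Failure of the global square-root estimate}

The counterexample comes from degenerate bubbles which split into two pieces. In the limit, the extra Jacobi field tilts one piece relative to the other, and the obstruction of Proposition \ref{prop:obs} becomes weak. For $k=3$, the bubbles below are equivalent under M\"obius maps of the domain and target to the example of \cite[Corollary 1.6]{GLZ}.

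\begin{proposition}\label{prop:ex}
For every $k\ge3$ and all small $\lambda>0$, there are maps $u_\lambda\in\HH$ with
\[
\|u_\lambda\|^2\to8\pi k\ \text{ as }\lambda\to0,\qquad\delta(u_\lambda)\le C\lambda^3,\qquad\dist(u_\lambda,\Sigma_k)\ge c\lambda ,
\]
where $C,c>0$ do not depend on $\lambda$.
\end{proposition}

\begin{proof}
Let $q:=k-1\geq2$. In this proof $y$ denotes the complex variable $\lambda/z$. Set
\[
\varphi:=z^q+y,\qquad\Omega_\lambda:=\pi(\varphi)\in\M_k,\qquad\omega_0:=\pi(z^q)\in\M_q .
\]
As $\lambda\to0$, we have $\Omega_\lambda\rightharpoonup\omega_0$ and $\|\Omega_\lambda-\omega_0-\pi(y)\|\to0$.

\emph{Step 1: a Jacobi field.} We have $|(\Omega_\lambda)_z|^2=2|\varphi'|^2/(1+|\varphi|^2)^2$. For any meromorphic $G$, direct differentiation shows that
\[
F:=\frac{G'}{\varphi'}-\frac{2G\bar\varphi}{1+|\varphi|^2}
\]
solves \eqref{eq:schr} for $\Omega_\lambda$, away from its singularities. We choose $G=z^{2q}-\frac{2\lambda}{q-1}z^{q-1}$. Then $G'=2z^q\varphi'$, and
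\[
F=2z^q\,\frac{1+\frac{q+1}{q-1}\,y\bar\varphi}{1+|\varphi|^2}.
\]
Set $w_\lambda:=(\re F)\,\Omega_\lambda$ and $w_0:=\langle e_1,\omega_0\rangle\omega_0$.

On $|z|\ge1$, the map $w_\lambda$ is smooth in $(1/z,\lambda)$ up to $\lambda=0$, where it equals $w_0$. On $|z|\le1$ we have $w_\lambda=\re(z^qW(z,y))$ and $w_0=\re(z^qW(z,0))$. Here $W$ is independent of $\lambda$, and smooth on $\{|z|\le1\}\times(\C\cup\{\infty\})$. So on this disc
\[
|\n(w_\lambda-w_0)|\le C|z|^{q-1}|y|+C|z|^q|\n y|\le C\lambda .
\]
It follows that $F$ is smooth on $\S^2$, that $w_\lambda\in\ker\E''(\Omega_\lambda)$ by Lemma \ref{lem:GLZ}, and that $\|w_\lambda-w_0\|\le C\lambda$.

\emph{Step 2: the maps $u_\lambda$.} The curve of bubbles $\omega^\lambda:=\pi\big((z^q-\lambda/2)/(1-\lambda z^q/2)\big)$ has initial velocity
\[
\xi:=d\pi(z^q)\big[\tfrac12(z^{2q}-1)\big]=w_0-e_1 .
\]
The remainder $s:=\omega^\lambda-\omega_0-\lambda\xi$ is a smooth function of $\omega_0$, and $|\n s|\le C\lambda^2|\n\omega_0|$. Define
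\[
u_\lambda:=\Omega_\lambda+\lambda w_\lambda+s .
\]
Then $\|u_\lambda-\Omega_\lambda-\lambda\xi\|\le C\lambda^2$, and in particular $\|u_\lambda\|^2\to8\pi k$.

Expand $\E'(u_\lambda)$, and subtract the expansion of $\E'(\omega_0+\lambda w_0+s)=\E'(\omega^\lambda)=0$. This gives
\[
\E'(u_\lambda)=\lambda^2B(w_\lambda-w_0,w_\lambda+w_0)+2\lambda B(w_\lambda-w_0,s)+2B(\Omega_\lambda-\omega_0,s).
\]
We have $|\Omega_\lambda-\omega_0|\le2\lambda/|z|$, and $|\n\omega_0|/|z|\in L^2(\R^2)$ because $q\ge2$. Hence \eqref{eq:wente} gives $\delta(u_\lambda)\le C\lambda^3$.

\emph{Step 3: the possible competitors.} Suppose that $\sigma_\lambda\in\Sigma_k$ satisfy $\|u_\lambda-\sigma_\lambda\|=o(\lambda)$ along a sequence $\lambda\to0$. We pass to subsequences freely. Each summand of $\sigma_\lambda$ converges weakly, either to $0$ or to a bubble of no larger degree. The convergence is strong if the degree is preserved. The non-zero limits $\pi(P_i/Q_i)$, written in lowest terms, add up to $\omega_0$. Their total degree is at most $q$, because $u_\lambda$ does not converge strongly.

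Regard $z$ and $\bar z$ as independent variables. The denominator $1+(z\bar z)^q$ of $\omega_0$ divides the product of the polynomials $D_i:=|P_i|^2+|Q_i|^2$. Comparing degrees, it equals this product up to a constant. So each $D_i$ is a polynomial in $z\bar z$. The coefficient matrix of $D_i$ is positive semidefinite of rank two, so $D_i$ has exactly two terms, both with positive coefficients. A product of two or more such polynomials has at least three terms. Hence there is exactly one non-zero limit, namely $\omega_0$. Two cases remain:
\begin{enumerate}
\item[(a)] $\sigma_\lambda=\sigma_\lambda^1+\sigma_\lambda^2$, where $\sigma^1_\lambda\to\omega_0$ in $\M_q$ and $\sigma_\lambda^2\in\M_1$;
\item[(b)] $\sigma_\lambda\in\M_k$.
\end{enumerate}

In both cases we use the following observation on the annulus $A:=\{1/4<|\cdot|<1/2\}$. Let $\alpha_\lambda,\beta_\lambda\colon A\to\S^2$. Suppose that $\beta_\lambda$ converges uniformly to a bubble $\beta$, and that $(\alpha_\lambda-\beta_\lambda)/\lambda\to\eta$ in $H^1(A)$ modulo constants. Then there is $c_*\in\R^3$ such that
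\begin{equation}\label{eq:obs}
(\alpha_\lambda-\beta_\lambda)/\lambda\to\eta+c_*\ \text{ in }H^1(A),\qquad\langle\eta+c_*,\beta\rangle=0 .
\end{equation}
Indeed, $\beta(A)$ lies in no plane, so no non-trivial translate of it lies in $\S^2$. Therefore $\alpha_\lambda\to\beta$ in $L^2(A)$. The identity $\langle\alpha_\lambda-\beta_\lambda,\alpha_\lambda+\beta_\lambda\rangle=0$ then shows that the constants are bounded, and gives \eqref{eq:obs} in the limit. If $\eta$ is tangent to $\S^2$ along $\beta$, then $c_*=0$.

\emph{Step 4: case \textup{(a)} is impossible.} As a function of $y$, the bubble $\sigma^2_\lambda$ converges to $\pi(y)$ in $\M_1$, and hence smoothly. So $\sigma_\lambda^2=\text{const}+\lambda(2/z,0)+o(\lambda)$ in $C^1$ for $z\in A$. Modulo constants, it follows that
\[
(\sigma^1_\lambda-\omega_0)/\lambda\to d\pi(z^q)[1/z]+\xi-(2/z,0)\quad\text{in }H^1(A).
\]
The first two terms are tangent to $\S^2$. By \eqref{eq:obs}, $\langle(2/z,0),\omega_0\rangle=\langle c_*,\omega_0\rangle$ on $A$. The left side is non-zero and has angular frequency $q+1$. The right side contains only the frequencies $0$ and $q$. This is a contradiction.

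\emph{Step 5: case \textup{(b)} is impossible.} Write $\sigma_\lambda=\pi(\psi)$ with $\psi$ rational. By \eqref{eq:obs}, the quotient $(\sigma_\lambda-\Omega_\lambda)/\lambda$ converges in $H^1$ to $\xi$ on $\{z\in A\}$. As a function of $y$, it converges in $H^1$ to $0$ on $\{y\in A\}$. By Fubini's theorem, there is $r\in(1/4,1/2)$ such that, uniformly,
\begin{equation}\label{eq:circles}
\frac{\psi-\varphi}\lambda\to\frac{z^{2q}-1}2\ \text{ on }\{|z|=r\},\qquad\frac{\psi-\varphi}\lambda\to0\ \text{ on }\{|y|=r\}.
\end{equation}
In particular $|\psi|<1$ on both circles. The Dirichlet integral of $\sigma_\lambda$ between the circles tends to
\[
8\pi\Big(\frac{qr^{2q}}{1+r^{2q}}+\frac{r^2}{1+r^2}\Big)<4\pi .
\]
If $\psi$ had a pole between them, then $\sigma_\lambda$ would cover a hemisphere there, which requires a Dirichlet integral of at least $4\pi$. So $\psi-\varphi$ is holomorphic between the circles, and its means over them agree. This contradicts \eqref{eq:circles}.
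\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:global}: the upper bound on the exponent]
For $k\ge3$, Proposition \ref{prop:ex} and \eqref{eq:global} give $c\lambda\le C\lambda^{3\theta_k}$ for all small $\lambda$. Hence $\theta_k\le1/3$.
\end{proof}

\end{document}
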